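# A short proof that conjunctive query entailment is decidable with nominals, inverses and counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudolph and Glimm proved that entailment of unions of conjunctive queries is decidable in the description logic $\mathcal{ALCHOIQ}b$. We give a short, self-contained proof. A pigeonhole argument cuts a finite certificate out of any countermodel, and a single unravelling turns any certificate back into a countermodel. The argument also gives an explicit bound, of Ackermann type, on the size of the certificate.

## 1. Introduction

**Theorem 1** (Rudolph and Glimm [7]). *Given an $\mathcal{ALCHOIQ}b$ knowledge base $\mathcal K$ and a union of Boolean conjunctive queries $q$, it is decidable whether $\mathcal K\models q$.*

The usual method for such results is to unravel a countermodel into a forest with finitely many roots. Here that method meets an obstacle. A nominal cannot be copied. Neither can an element attached to it by an inverse-functional role, nor an element attached in the same way to that one, and so on. There may be infinitely many of these "new nominals".

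**Previous work.** To my knowledge, the only proof of Theorem 1 is the one in [7] and its conference versions. It has five stages:

1. Unravel a countermodel into a quasi-model, in which nominals have many copies.
2. Construct infinite limit trees and substitute them into the quasi-model, in an infinite process.
3. Collapse the result into a model, in a second infinite process.
4. Track query matches through these stages with a separate notion of quasi-entailment.
5. Apply tree blocking to obtain a finite representation, and unravel that again.

The proof gives no explicit complexity bound. Glimm, Kazakov and Lutz [1] showed that the problem is co-N2ExpTime-hard, already for $\mathcal{ALCOIF}$. Without nominals, decidability was known for $\mathcal{SHIQ}$ [2] and for the guarded two-variable fragment with counting [6].

**What is new.** We replace all five stages (Sections 4–7 of [7]) by one pigeonhole lemma and one unravelling. There are no quasi-models, limit trees, collapsing or quasi-entailment, and there is no separate blocking stage. The finite certificate is an induced substructure of the countermodel with two marked subsets. The only outside result used is that first-order entailment is recursively enumerable.

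The key notion is a *stand-in*. Given a finite set $R$ of roots, $b$ stands in for $a$ if it looks like $a$ up to a fixed depth, except that it may have *fewer* connections to $R$. For a suitable $R$, every element outside $R$ has a stand-in that can safely be copied. We unravel using stand-ins in place of the original elements. Losing connections to $R$ cannot create a query match.

Sections 2–5 contain the whole proof. Section 6 adds two supplements: the extension to transitive roles that is also stated in [7], and an explicit size bound, which I believe is new.

**Borrowed ideas.** From [7] come the use of two semi-decision procedures and the idea of replacing new nominals by harmless look-alikes. There the look-alikes are limit trees, whereas here they are elements of the given model. Comparing neighbourhoods to a depth set by the query goes back to Levy and Rousset [4]. The reduction of counting to functional roles is standard (see [7, §3.2]). Our "letters" are Pratt-Hartmann's message types [5]. The subsequence argument in Lemma 4 is the familiar one behind Dickson's lemma and the infinite sunflower lemma.

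## 2. A normal form

Concept names are unary predicates and role names are binary predicates. A *role* is a role name $r$ or its inverse $r^-$, where $r^-(x,y)$ means $r(y,x)$.

*Concepts* are built from concept names, $\top$ and nominals $\{o\}$ using $\neg$, $\sqcap$ and ${\geq}k\,U.D$ with $k\ge1$. The last concept holds at $x$ if at least $k$ elements $y$ satisfy $U(x,y)\wedge D(y)$. Here $U$ is a Boolean combination of roles that is *safe*, meaning that it is false when all roles are false. The constructors $\bot,\sqcup,\exists,\forall,\leq$ are abbreviations.

A *knowledge base* is a finite set of concept inclusions $C\sqsubseteq D$ and role inclusions $r\sqsubseteq s$. This covers functionality axioms, written $\top\sqsubseteq\neg({\geq}2\,r.\top)$. It also covers all ABox assertions, since each can be written as $\{o\}\sqsubseteq C$.

A *union of conjunctive queries* (UCQ) is a disjunction of existentially closed conjunctions of concept and role atoms. It may contain individual names. Entailment is first-order entailment over all models, finite or infinite.

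Over a finite signature of unary and binary predicates, let $\mathrm{adj}(x,y)$ say that $x=y$ or some role links $x$ to $y$. A *normal theory* is a finite set of sentences of the following forms, with at least one of form (N).

- **(U)** $\forall x\forall y\,(\mathrm{adj}(x,y)\to\psi(x,y))$, where $\psi$ is quantifier-free.
- **(F)** $\forall x\,\exists^{\le1}y\,f(x,y)$. We then call the predicate $f$ *functional*.
- **(E)** $\forall x\,(A(x)\to\exists y\,f(x,y))$, where $f$ is functional.
- **(N)** $\exists^{=1}x\,N(x)$. We call the element satisfying $N$ *named*.

**Lemma 2.** *From $\mathcal K$ and $q$ one can compute a normal theory $T$ and a UCQ $q'$ without individual names such that $\mathcal K\models q$ iff $T\models q'$.*

*Proof.* Consider the subconcepts of $\mathcal K$, the nominals $\{o\}$ with $o$ in $q$, and one fresh nominal. Give each such concept $C$ a unary predicate $A_C$. This is $C$ itself if $C$ is a concept name, and is fresh otherwise. Include (N) for each $A_{\{o\}}$. Each quantifier-free formula below is included as the $\psi$ of an axiom (U).

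For the Boolean concepts take $A_\top(x)$, $\;A_{\neg C}(x)\leftrightarrow\neg A_C(x)$ and $A_{C\sqcap D}(x)\leftrightarrow A_C(x)\wedge A_D(x)$. For the inclusions of $\mathcal K$ take $A_C(x)\to A_D(x)$ and $r(x,y)\to s(x,y)$. For each $C={\geq}k\,U.D$ take fresh functional predicates $f_1,\dots,f_k$, the axioms $\forall x(A_C(x)\to\exists y\,f_i(x,y))$, and

$$f_i(x,y)\;\to\;U(x,y)\wedge A_D(y)\wedge\bigwedge_{j\ne i}\neg f_j(x,y)\qquad(1\le i\le k),$$

$$\neg A_C(x)\wedge U(x,y)\wedge A_D(y)\;\to\;\bigvee_{i<k}f_i(x,y).$$

The guard $\mathrm{adj}$ weakens none of these formulas, because it is reflexive and $U$ is safe.

A model of $\mathcal K$ expands to a model of $T$. Interpret $A_C$ as $C$. For each element, list its $U$-successors in $D$, stopping after $k$ of them, and let $f_i$ lead to the $i$-th one if it exists.

Conversely, in a model of $T$, interpret $o$ as the element of $A_{\{o\}}$. For $C={\geq}k\,U.D$, the axioms give every element of $A_C$ at least $k$ $U$-successors in $A_D$, and every other element at most $k-1$. By induction $A_C$ is the extension of $C$ for all $C$, so $\mathcal K$ holds.

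To obtain $q'$, replace each individual name $o$ in each disjunct by a fresh variable $x_o$ and add the atom $A_{\{o\}}(x_o)$. In the corresponding models, $q$ and $q'$ have the same truth value. ∎

From now on, fix a normal theory $T$ and a UCQ $q$ without individual names, over a common finite signature. Let $n\ge1$ bound the number of variables in each disjunct of $q$. A *countermodel* is a model of $T$ in which $q$ is false.

## 3. Stand-ins and certificates

The *1-type* $\mathrm{tp}(a)$ of an element is the set of atoms $A(x)$ and $r(x,x)$ true of it. For $a\neq b$, the *2-type* $\mathrm{tp}(a,b)$ is the set of all atoms in the variables $x,y$ true of $(a,b)$. It includes the 1-types of both elements. For a 2-type $t$, let $t^-$ be the result of swapping $x$ and $y$.

A *letter* is a 2-type that contains $f(x,y)$ for some functional $f$. Let $\Sigma$ be the finite set of letters. If $t$ is a letter, $t^-$ may or may not be one.

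Call $b$ a *$t$-neighbour* of $a$ if $b\ne a$ and $\mathrm{tp}(a,b)=t$. In a structure satisfying the axioms (F), an element $a$ has at most one $t$-neighbour for each letter $t$. We denote it by $at$ when it exists. Thus letters act as partial functions, and so do words: $a(t_1\cdots t_k)=(\cdots(at_1)\cdots)t_k$. For a set $X$ of elements, $X\Sigma$ is the set of all defined $at$ with $a\in X$ and $t\in\Sigma$.

**Definition.** Let $R$ be a set of elements. We say that $b$ *stands in for $a$ over $R$* if $\mathrm{tp}(a)=\mathrm{tp}(b)$ and, for every word $w$ of length at most $n$:

- **(S1)** $bw$ is defined iff $aw$ is defined;
- **(S2)** if $bw\in R$, then $aw=bw$.

Every element stands in for itself. Condition (S2) is deliberately one-sided.

**Definition.** A *certificate* is a finite structure $M$ with subsets $R$ and $P$ such that:

- **(C1)** $M$ satisfies the axioms (U), (F) and (N) of $T$, and $M\not\models q$.
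- **(C2)** $R$ contains all named elements, and the axioms (E) hold at every $x\in R\cup P$.
- **(C3)** $P$ is disjoint from $R\cup R\Sigma$.
- **(C4)** Every element of $(R\cup P)\Sigma\setminus R$ has a stand-in over $R$ that lies in $P$.

**Proposition 3.** *A countermodel exists iff a certificate exists.*

Theorem 1 follows. It is decidable whether a given finite triple $(M,R,P)$ is a certificate. Search in parallel for a certificate and for a first-order proof of $q$ from $T$. By Proposition 3 and Gödel's completeness theorem, exactly one search succeeds.

The next two sections prove the two directions of Proposition 3.

## 4. From a countermodel to a certificate

Let $I$ be a countermodel. Let $B_0$ be its set of named elements, and put $B_{i+1}=B_i\cup B_i\Sigma$. Each $B_i$ is finite.

**Lemma 4.** *For some $i$, every element outside $B_i$ has a stand-in over $B_i$ that lies outside $B_{i+1}$.*

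*Proof.* Suppose not. For every $i$, choose $a_i\notin B_i$ with no such stand-in. There are finitely many 1-types and finitely many words of length at most $n$. So we can pass to an infinite set of indices on which $\mathrm{tp}(a_i)$ is constant and, for each such word $w$, the values $a_iw$ are

- all undefined, or
- all defined and equal, or
- all defined and pairwise distinct.

Fix an index $i$ in this set. Since $B_i$ is finite, the set contains an index $j>i$ such that $a_jw\notin B_i$ for every word $w$ of the third kind. Then $a_j$ stands in for $a_i$ over $B_i$. Moreover $a_j\notin B_j\supseteq B_{i+1}$. This contradicts the choice of $a_i$. ∎

Take this $i$ and put $R=B_i$, so that $R\cup R\Sigma=B_{i+1}$.

The *profile* of an element $a$ records its 1-type and, for each word $w$ of length at most $n$, one of the following: that $aw$ is undefined, that it lies outside $R$, or which element of $R$ it is. There are finitely many profiles, and elements with the same profile have the same stand-ins over $R$. By Lemma 4, there is therefore a finite set $P$, disjoint from $B_{i+1}$, that contains a stand-in for every element outside $R$.

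Let $M$ be the finite substructure of $I$ induced by the elements $aw$ with $a\in R\cup P$ and $|w|\le n+1$. For these $a$ and $w$, the value $aw$ is the same in $M$ as in $I$, or undefined in both. This gives (C3) and (C4).

Condition (C2) holds because $B_0\subseteq R$ and, for functional $f$, an $f$-successor of $a$ is either $a$ or some $at$. Condition (C1) holds because $M$ contains the named elements and because (U), (F) and $\neg q$ are universal sentences. So $(M,R,P)$ is a certificate.

## 5. From a certificate to a countermodel

Let $(M,R,P)$ be a certificate. In this section all words are evaluated in $M$, and all stand-ins are over $R$.

We build a forest in which each node $u$ has a label $\ell(u)\in R\cup P$, and we draw arrows marked with letters. The roots are the elements $c\in R$, with $\ell(c)=c$. For every node $u$ and every letter $t$ such that $a=\ell(u)t$ is defined, do the following.

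- If $u$ was created by an arrow marked $s$ and $t=s^-$, do nothing.
- Otherwise, if $a\in R$, draw an arrow $u\xrightarrow{t}a$ to the root $a$.
- Otherwise, create a child $v$ of $u$ and draw $u\xrightarrow{t}v$. Let $\ell(v)\in P$ be a stand-in for $a$, which exists by (C4).

Every arrow joins two distinct nodes. A non-root has its label in $P$ and has exactly one incoming arrow, from its parent.

Define a structure $J$ on the nodes. Give each node $u$ the 1-type of $\ell(u)$. For each arrow $u\xrightarrow{t}v$, give $(u,v)$ the 2-type $t$. No other atoms hold.

### Step 1: $J$ is well defined

The letter on an arrow agrees with the 1-types of its ends, because stand-ins preserve 1-types. It remains to see that two arrows between the same nodes never conflict.

Arrows between roots carry the 2-types they have in $M$. An arrow from a non-root $v$ to a root $c$ can only carry the letter $\mathrm{tp}(\ell(v),c)$. All other arrows go from parent to child. So the only possible conflict is a pair $c\xrightarrow{s}v\xrightarrow{t}c$, where $v$ is a child of the root $c$.

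In that case $\ell(v)t=c\in R$, and $\ell(v)$ stands in for $cs$. By (S2), $(cs)t=c$, so $t=s^-$. But no arrow marked $s^-$ leaves $v$. Hence no such pair exists.

### Step 2: $J\models T$

Every 1-type of $J$, and every 2-type of a pair of distinct adjacent nodes, occurs in $M$. So the axioms (U) hold. The axioms (N) hold because each named element of $M$ labels exactly one node, namely itself.

For (F) and (E), we prove the following.

> **(∗)** For every node $u$ and letter $t$, the node $u$ has exactly one $t$-neighbour in $J$ if $\ell(u)t$ is defined, and none otherwise.

A $t$-neighbour of $u$ comes from an outgoing arrow marked $t$ or from an incoming arrow marked $t^-$.

*Suppose $u$ is a non-root*, created by $p\xrightarrow{s}u$. For $t\neq s^-$, (∗) holds by construction. If $t=s^-$ is a letter, then $p$ is the only $t$-neighbour of $u$. Also $(\ell(p)s)t=\ell(p)$ is defined, so $\ell(u)t$ is defined by (S1).

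*Suppose $u$ is a root.* It has one outgoing arrow marked $t$ if $ut$ is defined, and none otherwise. Consider an incoming arrow marked $t^-$, from a node $v$. Then $\ell(v)t^-=u$, so $\ell(v)=ut\in R\Sigma$. By (C3), $\ell(v)\notin P$. Thus $v$ is the root $ut$, which is already the target of the outgoing arrow. This proves (∗).

For functional $f$, the $f$-successors of an element are its $t$-neighbours for the letters $t$ containing $f(x,y)$, together with the element itself if its 1-type contains $f(x,x)$. By (∗), $u$ has exactly as many $f$-successors in $J$ as $\ell(u)$ has in $M$. The axioms (F) and (E) now follow from (C1) and (C2).

### Step 3: $J\not\models q$

> **(∗∗)** If a directed path of arrows from $u$ to $v$ spells a word $w$ with $|w|\le n$, then $\ell(u)w$ is defined. If moreover $v$ is a root, then $\ell(u)w=v$.

We use induction on $|w|$. The empty word is trivial. Let $w=tw'$, and let $u\xrightarrow{t}u'$ be the first arrow. By induction, $\ell(u')w'$ is defined, and it equals $v$ if $v$ is a root. The label $\ell(u')$ stands in for $\ell(u)t$; if $u'$ is a root, the two are equal. So (S1) and (S2) transfer both facts to $(\ell(u)t)w'$. This proves (∗∗).

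Let $X$ be any set of at most $n$ nodes. We construct a homomorphism $h$ into $M$ from the substructure of $J$ induced by $X$. Given $v\in X$, move from $v$ to its parent, and onwards, for as long as the parent exists and lies in $X$. Let $u$ be the node reached, and let $w$ be the word on the path from $u$ down to $v$. Then $|w|<n$, so by (∗∗) we may put

$$h(v)=\ell(u)w.$$

In particular, $h$ fixes the roots in $X$.

Consider an arrow $v\xrightarrow{t}v'$ within $X$, with $u$ and $w$ as above.

- If $v'$ is a child of $v$, then $h(v')=\ell(u)wt$ by definition.
- If $v'$ is a root, then $h(v')=v'=\ell(u)wt$ by (∗∗), since $|wt|\le n$.

In both cases $h(v')=h(v)t$, so $h$ preserves the 2-type on every arrow within $X$. It also preserves 1-types: either $h(v)=\ell(v)$, or the parent of $v$ is in $X$ and the 1-type of $v$ is part of the 2-type on the arrow from that parent. Thus $h$ is a homomorphism.

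A match in $J$ of a disjunct of $q$ uses at most $n$ nodes. Composing it with the corresponding $h$ would give a match in $M$, contrary to (C1). Hence $J$ is a countermodel.

This completes the proof of Proposition 3 and Theorem 1. ∎

## 6. Two supplements

Neither supplement is needed for Theorem 1.

### 6.1 Transitive roles

In $\mathcal{SHOIQ}$, roles may be declared transitive. Call $s$ *transitive* if $s$ or its inverse is so declared. Let $\sqsubseteq^*$ be the reflexive transitive closure of the role inclusions and their inverses. A role $r$ is *simple* if there is no transitive $s\sqsubseteq^*r$. As usual, a non-simple role $r$ may occur in concepts only in the form ${\geq}1\,r.D$.

**Corollary 5** ([7]). *Entailment of UCQs that use only simple roles is decidable for $\mathcal{SHOIQ}$.*

*Proof.* We use the standard elimination of transitivity (see [3]). Construct $T$ as in Lemma 2, ignoring the transitivity declarations. For each subconcept $C={\geq}1\,r.D$ and each transitive $s\sqsubseteq^*r$, add a fresh unary predicate $Z$ and the axiom (U) for

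$$s(x,y)\wedge(\neg A_C(x)\vee Z(x))\;\to\;\neg A_D(y)\wedge Z(y).$$

A model of $\mathcal K$ still expands to a model of $T$, with $Z$ interpreted as $\forall s.\neg D$.

Conversely, in a model of $T$, add to each role $r$ the transitive closures of all transitive $s\sqsubseteq^*r$. The role inclusions still hold, and each transitive role becomes its own transitive closure. Simple roles do not change, so neither does the truth value of the query. By the new axioms, no nonempty $s$-path leads from outside $A_C$ into $A_D$. So the induction showing that $A_C$ is the extension of $C$ still works, and we obtain a model of $\mathcal K$. ∎

### 6.2 An explicit bound

Let $m$ be the number of words of length at most $n$, let $\tau$ be the number of 1-types, and let $\nu$ be the number of axioms (N). Put

$$\beta(i)=\nu(|\Sigma|+1)^i,\qquad g(i)=\tau2^m+i\,m\,\beta(i)+1,$$

and note that $|B_i|\le\beta(i)$. Define increasing functions by the Ackermann-style recursion

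$$H_0(i)=i+1,\qquad H_{k+1}(i)=H_k^{\,g(i)}(i),$$

where the exponent denotes iteration.

**Proposition 6.** *Let $\rho=\beta(H_{m+1}(0))$. If there is a countermodel, there is a certificate with at most $(\rho+\tau(\rho+2)^m)(|\Sigma|+1)^{n+1}$ elements.*

*Proof.* Let $L$ be the least index satisfying Lemma 4. It suffices to show $L<H_{m+1}(0)$. Section 4 then gives $|R|\le\rho$ and at most $\tau(\rho+2)^m$ profiles, and $P$ needs only one element per profile.

For $i<L$, choose $a_i$ as in the proof of Lemma 4. A *pattern* consists of a 1-type, a set $W$ of words of length at most $n$, and a partial map $p$ from $W$ to $I$. Its *rank* is $|W\setminus\operatorname{dom}p|$. An element $a$ *fits* the pattern if it has that 1-type, $W$ is the set of words of length at most $n$ defined at $a$, and $aw=p(w)$ for all $w\in\operatorname{dom}p$.

We construct sets of patterns $S_0,\dots,S_L$ such that every $a_j$ with $i\le j<L$ fits a pattern in $S_i$. Let $S_0$ consist of the $\tau2^m$ patterns with $p$ empty. To obtain $S_{i+1}$, remove from $S_i$ one pattern that $a_i$ fits. Then add all its extensions by a single pair $w\mapsto c$, with $w\in W\setminus\operatorname{dom}p$ and $c\in B_i$.

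Suppose that $a_j$, with $j>i$, fits the removed pattern. It lies outside $B_{i+1}$, so it does not stand in for $a_i$ over $B_i$. Only (S2) can fail, so $a_jw\in B_i$ and $a_jw\ne a_iw$ for some $w\in W$. Then $w\notin\operatorname{dom}p$, and $a_j$ fits one of the extensions, as required.

Let $z_i\in\mathbb N^{m+1}$ count the patterns in $S_i$ by rank, highest rank first. The sequence $z_0,\dots,z_L$ is strictly decreasing in the lexicographic order, and all entries of $z_i$ are below $g(i)$.

We claim that if $z_i,\dots,z_j$ agree outside their last $k$ coordinates, then $j<H_k(i)$. For $k=0$ we have $j=i$. For $k+1$, the first of the last $k+1$ coordinates is non-increasing and starts below $g(i)$. Its values split the interval into at most $g(i)$ blocks. By induction, a block starting at $i'$ ends before $H_k(i')$. Hence $j<H_k^{\,g(i)}(i)$, which proves the claim. Taking $k=m+1$ gives $L<H_{m+1}(0)$. ∎

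Entailment can therefore be decided by a bounded search for a certificate, without enumerating proofs. The bound is far above the lower bound of [1], and I do not claim that it is optimal.
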